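\documentclass{article}
\usepackage{amsmath,amssymb}
\title{Rational Solutions of Holonomic Systems\\ by Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\k{{\bf k}}
\def\C{{\bf C}}
\def\ini{{\rm in}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}
\newenvironment{proof}{\noindent\textbf{Proof}: }{\hfill$\Box$\bigbreak}

\begin{document}
\maketitle

\section{Introduction}

A rational solution of a linear ordinary differential equation is controlled
by indicial polynomials. Those at the finite singular points limit its poles,
and the one at infinity limits its degree. What remains is a system of linear
equations for the numerator.

Oaku, Takayama and Tsai \cite{OTT} carried this over to a holonomic left ideal
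$I$ of the Weyl algebra
$$D=\k\langle x_1,\dots,x_n,\partial_1,\dots,\partial_n\rangle$$
over a field $\k\subset\C$. Let $f_1,\dots,f_m\in\k[x]$ be irreducible
polynomials defining the codimension one part of the singular locus, and let
$u$ be the class of $1$ in $M=D/I$. Their main result has two parts.
\begin{itemize}
\item[(A)] Let $r_i$ be the largest integer root of the $b$-function for
$f_i^su$ at a generic point of $f_i=0$. Then every rational solution is
$gf_1^{-r_1-1}\cdots f_m^{-r_m-1}$ for a polynomial $g$. If some $r_i$ does not
exist, the only rational solution is zero \cite[Theorem 3.2]{OTT}.
\item[(B)] Exponents with this property, and a bound for the degree of $g$, can
be computed from Gr\"obner deformations. Hence so can a basis of the rational
solutions \cite[Algorithms 2.4, 3.4, 3.9]{OTT}.
\end{itemize}
There, (A) rests on Kashiwara's existence theorem for $b$-functions \cite{K}
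and on a local statement \cite[Theorem 3.1]{OTT}, which is proved through
analytic $b$-functions and the Bernstein--Sato polynomial. The exponents in (B)
come from Oaku's theorems on local $b$-functions \cite{O} and a primary
decomposition. To bound the degree, $I$ is twisted by the denominator. This may
destroy holonomicity, which is then restored by a Weyl closure, using a second
theorem of Kashiwara and a localization algorithm.

Tsai and Walther \cite{TW} later computed rational solutions by duality, free
resolutions, localization and integration. Chyzak \cite{C} and Barkatou,
Cluzeau, El Bacha and Weil \cite{BCEW} solve ordinary differential equations
one variable at a time, which does not give (A). For the local statement, the
closest work is that of Torrelli \cite[Lemma 2.2(ii)]{T} and L\H{o}rincz
\cite[Lemmas 1.17, 1.18]{L}, who put $s=-1$ in the functional equation. Our
Lemma \ref{subst} is this classical substitution with a shifted exponent, and
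we claim no novelty for it.

The aim of this paper is to prove (A) and (B), including the existence of the
$b$-functions they need, without the theory of holonomic modules. We assume
only that the rank
$$\rho=\dim_{\k(x)}R/RI,\qquad R=\k(x)\langle\partial_1,\dots,\partial_n\rangle,$$
is finite. This holds for holonomic $I$, because the generic fibre of the
characteristic variety over $\C^n$ is then finite. Three observations replace
the tools listed above. First, the required $b$-functions come from minimal
polynomials of linear maps of finite-dimensional spaces. Second, the degree of
the rational solution itself can be read from $I$, so no twist or closure is
needed. Third, the substitution still works when the polynomial $b$ depends on
$x$, so a greatest common divisor can replace the primary decomposition.

In section 2 we bound the degree. In section 3 we prove (A) and the local
statement. In section 4 we prove (B). The higher Ext groups of
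\cite[\S4]{OTT} are not treated.

The only results we import are that Gr\"obner bases compute initial ideals,
elimination ideals and normal forms in $D$, $D[s]$ and $R$; see the book
\cite{SST}. For the algorithm we assume that one can compute in $\k$, factor
polynomials and find their integer roots, as one can over a number field.

\section{Degree bounds by Gr\"obner deformations}

We begin with two elementary facts. The classes of
$1,\partial_i,\dots,\partial_i^{\rho}$ in $R/RI$ are linearly dependent.
Clearing denominators, we see that
\begin{equation}\label{ode}
I\cap\k[x]\langle\partial_i\rangle\ne0\qquad(i=1,\dots,n).
\end{equation}
The second fact is the familiar reason why the residue of a logarithmic
connection has constant eigenvalues (cf.\ \cite{De}).

\begin{lemma}\label{const}
Let $T$ be an endomorphism of a finite-dimensional vector space over a field
$K$, with minimal polynomial $\mu$. Let a derivation $\delta$ of $K$ act
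additively on this space, obeying the Leibniz rule and commuting with $T$. Then
$\delta$ kills the coefficients of $\mu$.
\end{lemma}

\begin{proof}
We have $0=[\delta,\mu(T)]=(\delta\mu)(T)$. Since $\mu$ is monic, $\delta\mu$
has smaller degree, so it is zero.
\end{proof}

Fix positive integers $w_1,\dots,w_n$ and grade $D$ by $\deg x_i=w_i$,
$\deg\partial_i=-w_i$. Let $\ini(P)$ be the part of $P$ of highest degree. The
Gr\"obner deformation $I_0=\ini(I)$ is the graded left ideal whose nonzero
homogeneous elements are the $\ini(P)$ with $0\neq P\in I$. Put
$E=\sum w_ix_i\partial_i$. For polynomials $g_1,g_2$ put
$\deg(g_1/g_2)=\deg g_1-\deg g_2$, with $\deg0=-\infty$.

\begin{proposition}\label{degree}
There is a monic $b_\infty\in\k[s]$ with $b_\infty(E)\in RI_0$. For any such
polynomial and any nonzero solution $h\in\C(x)$ of $I$, we have
$b_\infty(\deg h)=0$.
\end{proposition}

\begin{proof}
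Taking initial forms in (\ref{ode}) shows that $I_0$ also satisfies
(\ref{ode}). Hence $R/RI_0$ is finite-dimensional over $\k(x)$. For homogeneous
$P$ we have $PE=(E-\deg P)P$. So right multiplication by $E$ is a well-defined
$\k(x)$-linear endomorphism of $R/RI_0$, and it commutes with the left action
of each $\partial_i$. By Lemma \ref{const} its minimal polynomial lies in
$\k[s]$, and this polynomial serves as $b_\infty$.

Clearing denominators and taking a homogeneous part, we get
$c\,b_\infty(E)\in I_0$ for some homogeneous $0\ne c\in\k[x]$. Thus
$c\,b_\infty(E)+Q\in I$ with $\deg Q<\deg c$. Let $h=g_1/g_2$ have degree $d$.
The quotient rule gives $\deg(P\bullet h')\le\deg P+\deg h'$ for all $P\in D$
and $h'\in\C(x)$. It also shows that
$$(E-d)\bullet h=
\frac{g_2\,\bigl((E-\deg g_1)\bullet g_1\bigr)
-g_1\,\bigl((E-\deg g_2)\bullet g_2\bigr)}{g_2^2}$$
has degree less than $d$. Write $b_\infty(s)=b_\infty(d)+q(s)(s-d)$. Then
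$$b_\infty(d)\,c\,h=-c\,q(E)(E-d)\bullet h-Q\bullet h$$
has degree less than $\deg(ch)$. This forces $b_\infty(d)=0$.
\end{proof}

From now on $b_\infty$ is the polynomial of least degree with this property. It
is found as the first $\k$-linear relation among the normal forms of
$1,E,E^2,\dots$ modulo $RI_0$. It divides the usual $b$-function, which
generates $I_0\cap\k[E]$, so the proposition contains the degree bound for
polynomial solutions in \cite[Proposition 2.3]{OTT}. Right multiplication by
$E$ is borrowed from the usual existence proof for that $b$-function
\cite[\S5.1]{SST}. Working over $\k(x)$ is what makes it elementary.

\section{Pole bounds by $b$-functions}

The singular locus of $I$ is the common zero set of those $c\in\k[x]$ for which
$c\xi_1^N,\dots,c\xi_n^N$ lie, for some $N$, in the ideal generated by the
principal symbols $\sigma(P)(x,\xi)$, $P\in I$. By (\ref{ode}) it is a proper
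subset of $\C^n$. We include a proof of the following well-known fact.

\begin{lemma}\label{sing}
Every solution $h\in\C(x)$ of $I$ lies in $\C[x][1/(f_1\cdots f_m)]$, and is a
$\C$-linear combination of solutions in $\k[x][1/(f_1\cdots f_m)]$.
\end{lemma}

\begin{proof}
Let $h=g\pi^{-\nu}$ have a pole of order $\nu\geq1$ along an irreducible
$\pi\in\C[x]$. If $P\in I$ has order $l$, then up to poles of lower order
$P\bullet h$ equals
$$(-\nu)(-\nu-1)\cdots(-\nu-l+1)\,\sigma(P)(x,d\pi)\,g\,\pi^{-\nu-l}.$$
So $\pi$ divides $\sigma(P)(x,d\pi)$, and hence divides each
$c\,(\partial\pi/\partial x_j)^N$ with $c$ as above. Some
$\partial\pi/\partial x_j$ is prime to $\pi$, so $\pi$ divides every such $c$.
Therefore $\pi$ divides $f_1\cdots f_m$. Once a power of $f_1\cdots f_m$ is
fixed as denominator, the conditions on the numerator are linear equations over
$\k$. This gives the second assertion.
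\end{proof}

Let $f\ne0$ be a polynomial and $p\in\C^n$. Let ${\cal O}_p$ be the ring of
rational functions regular at $p$, and put
${\cal D}_p={\cal O}_p\langle\partial_1,\dots,\partial_n\rangle$. The ring
${\cal D}_p[s]$ acts on ${\cal N}_p={\cal O}_p[f^{-1},s]f^s\otimes_{\k[x]}M$ by
the Leibniz rule. We consider equations in ${\cal N}_p$ of the form
\begin{equation}\label{fe}
a(s,x)\,f^s\otimes u=P(s)\,(f^{s+1}\otimes u),\qquad
a\in\C[s,x],\quad P(s)\in{\cal D}_p[s].
\end{equation}
The $b$-function for $f^su$ at $p$ is the monic generator of the ideal of those
$a\in\C[s]$ which satisfy (\ref{fe}) for some $P(s)$.

\begin{lemma}\label{subst}
Let $A\supset{\cal O}_p$ be either the ring of holomorphic germs at $p$ or the
local ring $\C[x]_{(\pi)}$ of an irreducible polynomial $\pi$ vanishing at $p$.
Suppose that $(\ref{fe})$ holds and that $I$ kills $gf^r$, where $g\in A$ and
$r\in\C$. Then
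$$a(-r-1,x)\,g=f\cdot\bigl(P(-r-1)\bullet g\bigr)\in fA.$$
\end{lemma}

\begin{proof}
Since $I$ kills $gf^r$, the rule
$$e(s,x)f^s\otimes Qu\longmapsto e(-r-1,x)\,f^{-r-1}\,\bigl(Q\bullet(gf^r)\bigr)$$
defines an ${\cal O}_p$-linear map ${\cal N}_p\to A[f^{-1}]$. It turns $s$ into
$-r-1$, and it commutes with each $\partial_i$ by the Leibniz rule. It sends
$f^s\otimes u$ to $g/f$ and $f^{s+1}\otimes u$ to $g$. Apply it to (\ref{fe}).
\end{proof}

\begin{theorem}[{\cite[Theorem 3.1]{OTT}}]\label{local}
Let $f(p)=0$, and let $b\in\C[s]$ satisfy $(\ref{fe})$ at $p$. If $I$ has a
solution $gf^r$ with $r\in\C$, $g$ holomorphic at $p$ and $g(p)\neq0$, then
$s+r+1$ divides $b(s)$.
\end{theorem}

\begin{proof}
Evaluating Lemma \ref{subst} at $p$ gives $b(-r-1)g(p)=0$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.2, Corollary 3.3]{OTT}}]\label{poles}
For each $i$, let $0\ne b_i\in\C[s]$ satisfy $(\ref{fe})$ for $f_i$ at some
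point $p_i$ of $f_i=0$. For example, $b_i$ may be the $b$-function at a generic
point, or the global $b$-function. If some $b_i$ has no integer root, then zero
is the only rational solution of $I$. Otherwise, every rational solution is
$$gf_1^{-r_1-1}\cdots f_m^{-r_m-1},\qquad g\in\C[x],$$
where $r_i$ is the largest integer root of $b_i$.
\end{theorem}

\begin{proof}
By Lemma \ref{sing} it is enough to treat a nonzero solution
$h\in\k[x][1/(f_1\cdots f_m)]$. Write $h=g_if_i^{-\nu_i}$ with
$\nu_i\in{\bf Z}$, where the numerator and denominator of $g_i$ are prime to
$f_i$ in $\k[x]$, hence also in $\C[x]$. Let $\pi\in\C[x]$ be an irreducible
factor of $f_i$ vanishing at $p_i$. In $A=\C[x]_{(\pi)}$ the element $g_i$ is a
unit and $f_i$ is not. So Lemma \ref{subst} gives $b_i(\nu_i-1)=0$, and
$\nu_i\le r_i+1$.
\end{proof}

To complete (A) we show that the $b$-function exists at a generic point, which
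is where Kashiwara's theorem is normally used. We apply Lemma \ref{const} to a
quotient of the module generated from $u$ by logarithmic vector fields, a
construction familiar from G\'erard and Levelt \cite{GL}. This module need not
be finitely generated, and no regularity is assumed.

\begin{proposition}\label{exist}
Let $f$ be square-free and let $\pi\in\C[x]$ be an irreducible factor of $f$.
There is a nonzero $b\in\C[s]$ of degree at most $\rho$ which satisfies
$(\ref{fe})$ at every point of a nonempty Zariski open subset of $\pi=0$.
\end{proposition}

\begin{proof}
The ring $A=\C[x]_{(\pi)}$ is a discrete valuation ring with uniformizer $f$.
Put $K=A/fA$. Number the variables so that $\pi$ involves $x_1$. Then
$f_{x_1}=\partial f/\partial x_1$ is a unit of $A$, and $K$ is finite over
$\C(x_2,\dots,x_n)$. The partial derivatives for the coordinates
$f,x_2,\dots,x_n$ are the commuting derivations
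$$\eta=f_{x_1}^{-1}\partial_1,\qquad
\delta_j=\partial_j-f_{x_j}\eta\quad(j\geq2)$$
of $A$. Put $\theta=f\eta$ and
$$L=A\langle\theta,\delta_2,\dots,\delta_n\rangle\,u\ \subset\
\C(x)\otimes_{\k[x]}M.$$
Any $\rho+1$ elements of $L$ satisfy a nontrivial linear relation over $\C(x)$.
After scaling by a power of $f$, its coefficients lie in $A$ and one of them is
a unit. Hence $\dim_KL/fL\le\rho$.

The operators $\theta$ and $\delta_j$ preserve $fL$. On $L/fL$, the operator
$\theta$ is $K$-linear and commutes with each $\delta_j$. By Lemma \ref{const},
the $\delta_j$ kill the coefficients of its minimal polynomial $\mu$. By the
same lemma, the minimal polynomial of each such coefficient over
$\C(x_2,\dots,x_n)$ has coefficients in $\C$. Therefore
$$\mu\in\C[s],\qquad\deg\mu\le\rho,\qquad\mu(\theta)u\in fL.$$

Inside $\C(x)[s]f^s\otimes_{\k[x]} M$, let
$W=A\langle\partial_1,\dots,\partial_n\rangle[s]\,(f^{s+1}\otimes u)$. For
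$v\in L$ we have
$$f^{s+1}\otimes\theta v=(\theta-s-1)(f^{s+1}\otimes v),\qquad
f^{s+1}\otimes\delta_jv=\delta_j(f^{s+1}\otimes v).$$
So $f^{s+1}\otimes L\subset W$. It follows that, for $v\in L$,
$$f^s\otimes\theta v+(s+1)f^s\otimes v=\eta\,(f^{s+1}\otimes v)\in W.$$
Iterating this, we obtain
$$\mu(-s-1)\,f^s\otimes u\equiv f^s\otimes\mu(\theta)u\equiv0\pmod W.$$
This is an equation of the form (\ref{fe}) for $b(s)=\mu(-s-1)$, with $A$ in
place of ${\cal O}_p$, since $\C(x)=A[f^{-1}]$. As $A$ is the union of the
rings $\C[x,c^{-1}]$ with $c$ prime to $\pi$, the equation already holds over
one of them. It then holds at every $p$ with $c(p)\neq0$.
\end{proof}

\section{Rational solutions by linear equations}

It remains to compute pole bounds. Let $f\in\k[x]$ be irreducible. We use the
ideal $J$ of \cite[Algorithm 3.4]{OTT}, whose construction goes back to
Malgrange \cite{M}, Oaku \cite{O} and Walther \cite{W}, and we prove what we
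need about it directly.

In $D'=D\langle t,\partial_t\rangle$ put $s=-\partial_tt$ and
$\vartheta_i=\partial_i+f_{x_i}\partial_t$. The substitution
$t\mapsto t-f$, $\partial_i\mapsto\vartheta_i$, with $x$ and $\partial_t$
fixed, is an automorphism of $D'$. Let $\widetilde I$ be the left ideal
generated by $t-f$ and the $P(x,\vartheta)$ with $P\in I$; generators $P$ of
$I$ suffice. Give $t$ weight $-1$, $\partial_t$ weight $1$ and the other
variables weight $0$. For $j\ge0$, the parts of $D'$ of weights $-j$ and $j$
are $D[s]t^j$ and $D[s]\partial_t^j$. With initial forms now taken for this
weight, put
$$J=\ini(\widetilde I)\cap\k[s,x].$$
To compute $J$, take homogeneous generators of $\ini(\widetilde I)$ and bring
each to weight $0$ by a power of $t$ or $\partial_t$ on the left. The results
generate $\ini(\widetilde I)\cap D[s]$ over $D[s]$. Then eliminate
$\partial_1,\dots,\partial_n$.

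\begin{lemma}\label{J}
Every $a\in J$ satisfies $(\ref{fe})$ at every point, and some $a\in J$ is not
divisible by $f$.
\end{lemma}

\begin{proof}
Extend the action of $D$ on $\k[x,f^{-1},s]f^s\otimes_{\k[x]} M$ to $D'$ by
\begin{align*}
t\,(e(s)f^s\otimes v)&=e(s+1)f^{s+1}\otimes v,\\
\partial_t(e(s)f^s\otimes v)&=-s\,e(s-1)f^{s-1}\otimes v.
\end{align*}
Then $-\partial_tt$ acts as multiplication by $s$. For $v\in M$ we have
$(t-f)(f^s\otimes v)=0$ and $\vartheta_i(f^s\otimes v)=f^s\otimes\partial_iv$.
So $\widetilde I$ kills $f^s\otimes u$. If $a\in J$, then
$a-\sum_{j\geq1}Q_jt^j\in\widetilde I$ for some $Q_j\in D[s]$. Applying this
operator to $f^s\otimes u$ gives (\ref{fe}) with $P=\sum Q_jf^{j-1}$.

For the second assertion, we may suppose $f_{x_1}\neq0$. Put
$\zeta=f\partial_1$ and $S=\k[x]\langle\zeta\rangle$. Then $fS$ is a two-sided
ideal, and $S/fS$ is the polynomial ring in $\zeta$ over $\k[x]/(f)$. Since
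$f^j\partial_1^j\in S$ for all $j$, (\ref{ode}) shows that $I$ contains an
operator $f^NQ$ with $Q\in S\setminus fS$. If $N>0$, then $I$ also contains
$$\partial_1f^NQ=f^{N-1}(\zeta+Nf_{x_1})Q,$$
and $(\zeta+Nf_{x_1})Q\notin fS$. So we may take $N=0$. Thus
$\sum c_j(x)\zeta^j\in I$ with some $c_j$ not divisible by $f$, and
$\sum c_j(f\vartheta_1)^j\in\widetilde I$. Since $t-f$ commutes with $x$, $t$
and $\vartheta_1$, we may replace $f\vartheta_1$ here by
$t\vartheta_1=t\partial_1-(s+1)f_{x_1}$. The initial form of the resulting
operator is $\sum c_jf_{x_1}^j(-s-1)^j$. It lies in $J$ and is not divisible
by $f$.
\end{proof}

Fix a term order on $\k[x]$ and divide generators of $J$ by $f$, regarding them
as polynomials in $x$ with coefficients in $\k[s]$. Let $\beta_f(s)$ be the
greatest common divisor of all the coefficients of the remainders. By Lemma
\ref{J} it is nonzero. An integer $\lambda$ is a root of $\beta_f$ exactly when
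$f$ divides $a(\lambda,x)$ for all $a\in J$.

\begin{algorithm}\label{alg}\rm
(A basis of the rational solutions)

\noindent{\sc Input}: generators of a left ideal $I$ of finite rank, for
instance a holonomic ideal.

\noindent{\sc Output}: a basis of the rational solutions of $I$.
\begin{enumerate}
\item Find $f_1,\dots,f_m$ from the singular locus of $I$.
\item Compute $\beta_{f_1},\dots,\beta_{f_m}$ and $b_\infty$. If one of them
has no integer root, return the empty set. Otherwise let $r_1,\dots,r_m$ and
$d$ be their largest integer roots.
\item Apply the generators of $I$ to
$$h=gf_1^{-r_1-1}\cdots f_m^{-r_m-1},\qquad
\deg g\le d+\sum_i(r_i+1)\deg f_i,$$
where $g$ is a polynomial with unknown coefficients. Solve the resulting linear
equations and return a basis of the functions $h$ so obtained.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{correct}
Algorithm \ref{alg} returns a basis of the rational solutions of $I$.
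\end{theorem}

\begin{proof}
By Lemma \ref{sing} it suffices to show that each nonzero solution
$h\in\k[x][1/(f_1\cdots f_m)]$ has the form in step 3. Write
$h=g_if_i^{-\nu_i}$ as in the proof of Theorem \ref{poles}, and let $a$ belong
to the ideal $J$ for $f_i$. By Lemmas \ref{J} and \ref{subst}, the polynomial
$a(\nu_i-1,x)$ is divisible by every irreducible factor of $f_i$ in $\C[x]$,
hence by $f_i$. So $\beta_{f_i}(\nu_i-1)=0$ and $\nu_i\le r_i+1$. By
Proposition \ref{degree}, $\deg h$ is an integer root of $b_\infty$, so
$\deg h\le d$.
\end{proof}

This completes the proof of (A) and (B). For polynomial solutions alone, one
computes only $b_\infty$ and takes $h=g$ with $\deg g\le d$.

\begin{example}\rm
Take $w=(1,1)$, so that $E=\theta_x+\theta_y$ with $\theta_x=x\partial_x$ and
$\theta_y=y\partial_y$. The Appell system of \cite[Example 3.10]{OTT} is
generated by
$$\theta_xE-x(E+3)(\theta_x-1),\qquad\theta_yE-y(E+3)(\theta_y+1).$$
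The common denominator found there is $y(x-1)(y-1)^3$. The Weyl closure was out
of reach in that computation, and a partial closure was used to show that the
numerator has degree at most $5$.

We can obtain this bound by hand. The initial forms of the two generators show
that $RI_0$ contains $(E+3)(\theta_x-1)$ and $(E+3)(\theta_y+1)$, and hence
their sum $(E+3)E$. So a nonzero rational solution has degree $0$ or $-3$, and
its numerator has degree at most $5$. Both degrees occur, for the solutions
$x/y$ and $(x-y)/(y(y-1)^3)$.
\end{example}

We close with a comparison which is not needed for (A) or (B). It shows that
our pole bounds are at least as sharp as those computed in \cite{OTT}, and it
recovers \cite[Theorem 3.5]{OTT}. Take a primary decomposition of $J$, and
call a component $\mathfrak q$ \emph{retained} if
$\mathfrak q\cap\k[x]\subset(f)$. The output $b'(s)$ of
\cite[Algorithm 3.4]{OTT} is the generator of the intersection of the ideals
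$\mathfrak q\cap\k[s]$ over the retained components.

\begin{proposition}
Both $\beta_f$ and the $b$-function $b$ for $f^su$ at a generic point $p$ of
$f=0$ divide $b'$. If $M$ has no $f$-torsion and the components of $J$ remain
primary over $\C$, then $b=b'$.
\end{proposition}

\begin{proof}
Each component that is not retained contains an element of
$\k[x]\setminus(f)$. If $c$ is the product of these elements, then $cb'\in J$.
As $c(p)\neq0$ for generic $p$, Lemma \ref{J} gives $b\mid b'$. Also
$J\subset(f,\beta_f)$, and taking the remainder modulo $f$ is $\k[s]$-linear.
The remainder of $c$ is a nonzero element of $\k[x]$, so $\beta_f\mid b'$.

For the last assertion extend scalars to $\C$. This commutes with initial
ideals and with the intersections above. We first check, as in \cite{M,W}, that
$\widetilde I$ is the whole annihilator of $f^s\otimes u$. Modulo $D'(t-f)$,
any operator has the form $\sum_j\partial_t^jP_j(x,\vartheta)$, and it sends
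$f^s\otimes u$ to
$$\sum_j(-1)^js(s-1)\cdots(s-j+1)\,f^{s-j}\otimes P_ju.$$
If this is zero, then each $P_ju$ vanishes in $M[f^{-1}]$, hence in $M$. So the
operator lies in $\widetilde I$.

Now clear denominators in the equation (\ref{fe}) for $b$. This gives
$e(x)b(s)-Qt\in\widetilde I$ with $Q\in D[s]$ and $e(p)\neq0$. Thus $eb\in J$.
A retained component contains no power of $e$, since $f(p)=0$. Being primary,
it contains $b$. Therefore $b'\mid b$.
\end{proof}

\end{document}
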